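\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Nb}{\overline{\mathbb N}}
\newcommand{\Circle}{{\mathbb T}}
\newcommand{\Rl}{{\mathbb R}_\ell}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\SSS}{{\mathcal S}}
\newcommand{\AAA}{{\mathcal A}}
\newcommand{\SKO}{\mathsf{S}_1(\mathcal K,\mathcal O)}
\newcommand{\set}[2]{\{#1\mid#2\}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\diff}{\smallsetminus}

\title{Separating the Menger property from $\SKO$ in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

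\begin{document}
\maketitle

\begin{abstract}
Aurichi and Dias asked whether there is, in ZFC, a regular Menger space that
fails the selection property $\SKO$. We answer this positively, with two
zero-dimensional Hausdorff spaces. Both have the Hurewicz property, and all their
separable metrizable continuous images are $\sigma$-compact.
\begin{enumerate}
\item The first space is hereditarily Lindel\"of. It is a union of $\aleph_1$
Cantor sets, and each of its compact subsets has neighborhoods of arbitrarily
small Lebesgue measure in all but countably many of them.
\item The second space is first-countable, and all its finite powers are
Hurewicz. It is fibered over an Aronszajn tree.
\end{enumerate}
The measure estimate for the first space adapts the argument by which Goubault-Larrecq and Jia played
Lebesgue measure against the compact subsets of the Sorgenfrey line.
\end{abstract}

\section{Introduction}
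\label{sec:introduction}

A space is \emph{Menger} if, from every sequence of open covers, one can choose
finitely many members of each so that the chosen sets form a cover. Menger
conjectured that this characterizes $\sigma$-compactness among metric spaces.
Fremlin and Miller~\cite{FM88} refuted the conjecture in ZFC; see
also~\cite{JMSS96,BT06}. A natural property lies between the two notions. Call an
open cover a \emph{$k$-cover} if every compact set is included in one of its
members. A space satisfies $\SKO$ if, from every sequence of $k$-covers, one can
choose a single member of each so that the chosen sets form a cover. This is the
selection property behind Telg\'arsky's compact-open game~\cite{Tel84,AD14}. Its
game version, played on the complement, characterizes the consonant subspaces of
the Cantor space~\cite{Jor20}; see also~\cite{HSZ24}.

Aurichi and Dias~\cite{AD14} studied whether Menger spaces must satisfy $\SKO$.
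They gave a counterexample that is not regular, and regular counterexamples under
additional hypotheses, namely $\mathrm{cov}(\mathcal M)<\mathfrak d$ or the
existence of a Sierpi\'nski set. They conjectured that a regular counterexample
exists in every model of set theory, and they asked
\cite[Problem~3.14]{AD14}:
\begin{quote}
Is there a ZFC example of a Menger regular space that does not satisfy $\SKO$?
\end{quote}
More recently, Szewczak, Weiss and Zdomskyy~\cite{SWZ24} built Menger and
Hurewicz sets of reals that have no perfect subset and map continuously onto the
Cantor space. Such sets fail $\SKO$ too, but these constructions assume fragments
of the Continuum Hypothesis. To our knowledge, every regular counterexample found
so far depends on an extra hypothesis. We show that none is needed, and our
constructions involve no case distinction on cardinal characteristics.

The measure estimate in our first example follows an argument of Goubault-Larrecq and Jia
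\cite[Sections~4.3 and~4.5]{GJ21}, who used it to find a continuous valuation on a
dcpo that is not point-continuous. A compact subset of the Sorgenfrey line $\Rl$
is countable. By giving its $j$th point a neighborhood of measure
$\varepsilon/2^{j+1}$, one encloses it in an open set of measure at most
$\varepsilon$, although the whole space is large. (Measures were used against
compactness in a similar way by Bouziad~\cite{Bou96}.) It follows that $\Rl$
fails $\SKO$. However, $\Rl$ is not Menger~\cite{Lel69}.

In our first example, the role of the points of $\Rl$ is played by $\aleph_1$ compact
\emph{fibers}, each with its own copy of Lebesgue measure. A compact set will meet
only countably many fibers, and every fiber will have neighborhoods that are
small in all other fibers. On the other hand, countably many basic open sets will
distinguish only countably many kinds of fibers, and this yields the Menger
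property. In Section~\ref{sec:hl} we glue the fibers by means of the coloring from
Moore's solution to the L space problem~\cite{Moo06}. The resulting space is, like
$\Rl$, hereditarily Lindel\"of (Theorem~\ref{thm:H}).

In Section~\ref{sec:fc} we glue the fibers along an Aronszajn tree, and we replace
the measure estimate by a diagonal argument. This second space is
first-countable, and its finite powers are Hurewicz (Theorem~\ref{thm:F}). Its
construction does not use Moore's theorem. We derive consequences for games and
for topological groups in Section~\ref{sec:more}. Neither space is metrizable, and
we return to this point in the concluding remarks.

\section{Preliminaries}

We work in ZFC, and we refer to~\cite{Eng89} for topology and to~\cite{Kun80} for
set theory. All spaces are Hausdorff. A space is \emph{zero-dimensional} if it has
a base of clopen sets; it is then completely regular. We write
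$\N=\{0,1,2,\dots\}$, and $\Nb=\N\cup\{\infty\}$ is its one-point
compactification. Finite sets count as countable.

\subsection{Covering properties}

A space $Y$ is \emph{Hurewicz} if, for every sequence $(\UU_n)_{n\in\N}$ of open
covers, there are finite families $\VV_n\subseteq\UU_n$ such that every point lies
in $\bigcup\VV_n$ for all but finitely many $n$. It is \emph{Menger} if the same
holds with ``for some $n$'' in place of ``for all but finitely many $n$''. It
satisfies $\SKO$ if, for every sequence $(\UU_n)_{n\in\N}$ of $k$-covers, there are
$U_n\in\UU_n$ with $Y=\bigcup_n U_n$. Hurewicz spaces are Menger. So are the spaces
that satisfy $\SKO$, since the finite unions of members of an open cover form a
$k$-cover.

Following Arhangel'skii~\cite{Arh00}, we call $Y$ \emph{projectively
$\sigma$-compact} if each of its separable metrizable continuous images is
$\sigma$-compact.

\subsection{Tame subbases}

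Given a family $\SSS_0$ of subsets of $Y$, we call two points
\emph{$\SSS_0$-twins} if they belong to the same members of $\SSS_0$. A subbase
$\SSS$ of $Y$ is \emph{tame} if, for every countable $\SSS_0\subseteq\SSS$, some
$\sigma$-compact subspace of $Y$ contains an $\SSS_0$-twin of every point of $Y$.
The next lemma is a version of the known fact that a Lindel\"of Tychonoff space is
Hurewicz when its separable metrizable images are~\cite{BCM10}.

\begin{lemma}
\label{lemma:tame}
Let $Y$ be a space with a tame subbase, and let $m\geq1$. If $Y^m$ is Lindel\"of,
then $Y^m$ is Hurewicz and projectively $\sigma$-compact.
\end{lemma}
\begin{proof}
The inverse images of the members of a tame subbase under the $m$ projections form
a tame subbase of $Y^m$, because twins can be chosen coordinatewise and finite
powers of $\sigma$-compact spaces are $\sigma$-compact. We may therefore assume
that $m=1$. Let $\SSS$ be the subbase, and call the finite intersections of its
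members \emph{basic}.

Let $(\UU_n)_{n\in\N}$ be open covers. Passing to refinements, we may assume that
each $\UU_n$ is countable and consists of basic sets. All these sets are finite
intersections of members of one countable family $\SSS_0\subseteq\SSS$. Let
$C_0\subseteq C_1\subseteq\cdots$ be compact sets whose union contains an
$\SSS_0$-twin of every point, and let $\VV_n\subseteq\UU_n$ be a finite cover of
$C_n$. A point that has a twin in $C_k$ lies in $\bigcup\VV_n$ for all $n\geq k$.
Hence $Y$ is Hurewicz.

Now let $f$ be a continuous map from $Y$ to a separable metrizable space. For each
member $G$ of a countable base of that space, $f^{-1}(G)$ is an open $F_\sigma$
subset of $Y$. It is thus Lindel\"of, and is a countable union of basic sets. So
there is a countable $\SSS_0\subseteq\SSS$ such that $\SSS_0$-twins have the same
image under $f$. By tameness, $f(Y)=f(Y_0)$ for some $\sigma$-compact subspace
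$Y_0$.
\end{proof}

\section{Hereditarily Lindel\"of Menger spaces need not satisfy $\SKO$}
\label{sec:hl}

This section contains our first example. We begin by isolating the
covering argument that we need.

\subsection{What should a counterexample look like?}
\label{sec:like}

The usual way to obtain a Menger space in ZFC is to concentrate it around a
$\sigma$-compact set. The following easy observation shows the limits of that
method.

\begin{proposition}
\label{prop:core}
Assume that $Y$ has a $\sigma$-compact subspace $C$ such that $Y\diff U$ is
$\sigma$-compact for every open set $U\supseteq C$. Then $Y$ satisfies $\SKO$.
\end{proposition}
\begin{proof}
Use the $k$-covers of even index to cover $C$, one compact set at a time. What
remains is $\sigma$-compact, and is covered in the same way by the $k$-covers of
odd index.
\end{proof}

When $\mathfrak d=\aleph_1$, this applies to every set of reals that is
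$\mathfrak d$-concentrated on a countable subset of itself. We therefore look for
spaces in which no $\sigma$-compact set has only large neighborhoods.

\begin{definition}
\label{def:thin}
A partition $(L_b)_{b\in B}$ of a space $Y$, with $B$ uncountable, is \emph{thin}
if it has the following two properties.
\begin{enumerate}[label=(T\arabic*)]
\item Every compact subset of $Y$ meets only countably many of the sets $L_b$.
\item There are open sets $W(b,n)\supseteq L_b$, for $b\in B$ and $n\in\N$, such
that for every sequence $(b_n)_{n\in\N}$ in $B$ and every $b\in B$ distinct from
all $b_n$,
\[
L_b\not\subseteq\bigcup_{n\in\N}W(b_n,n).
\]
\end{enumerate}
We call the sets $L_b$ the \emph{fibers}.
\end{definition}

\begin{lemma}
\label{lemma:thin}
A space with a thin partition does not satisfy $\SKO$.
\end{lemma}
\begin{proof}
Split $\N$ into pairwise disjoint infinite sets $E_m$, $m\in\N$. Let $\UU_m$
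consist of the open sets $\bigcup_{n\in E_m}W(b_n,n)$, where $(b_n)_{n\in E_m}$
ranges over $B^{E_m}$. By (T1), every compact set is included in
$\bigcup_{n\in E_m}L_{b_n}$ for one such family. So $\UU_m$ is a $k$-cover.

If we choose $U_m\in\UU_m$ for each $m$, then
$\bigcup_m U_m=\bigcup_{n\in\N}W(b_n,n)$ for a single sequence $(b_n)_{n\in\N}$.
Since $B$ is uncountable, some $b\in B$ differs from all $b_n$. By (T2), $L_b$ is
not covered.
\end{proof}

\subsection{Moore's coloring}

Let $\Circle$ be the unit circle. For a finite set $a$ of ordinals, we write
$a(0)<a(1)<\cdots$ for its elements. We use two properties of the function $o$
constructed in~\cite{Moo06}. The first is the case of \cite[Theorem~5.3]{Moo06} in
which the second family consists of singletons. The second says that the tree of
restrictions of the maps $o(\cdot,\beta)$ has countable levels; Moore proves that
this tree is Aronszajn.

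\begin{theorem}[Moore]
\label{thm:moore}
There is a map $o\colon\set{(\alpha,\beta)}{\alpha<\beta<\omega_1}\to\Circle$ with
the following properties.
\begin{enumerate}[label=(\arabic*)]
\item Let $k\geq1$, let $\AAA$ be an uncountable family of pairwise disjoint
$k$-element subsets of $\omega_1$, let $B\subseteq\omega_1$ be uncountable, and let
$U_0,\dots,U_{k-1}$ be nonempty open subsets of $\Circle$. Then there are
$a\in\AAA$ and $\beta\in B$ such that $\max a<\beta$ and $o(a(i),\beta)\in U_i$ for
all $i<k$.
\item For every $\delta<\omega_1$, the set
$\set{o(\cdot,\beta)\rest\delta}{\delta\leq\beta<\omega_1}$ is countable.
\end{enumerate}
\end{theorem}

Our \emph{colors} are the pairs $(j,v)$, where $j\in\N$ and $v$ is a finite binary
word. There are countably many colors, so we can assign to them pairwise disjoint
nonempty open arcs of $\Circle$. For $\alpha<\beta$, let
\[
c(\alpha,\beta)=\bigl(g(\alpha,\beta),\,w(\alpha,\beta)\bigr)
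\]
be the color whose arc contains $o(\alpha,\beta)$. If there is no such color, let
it be $(0,\langle\rangle)$, where $\langle\rangle$ is the empty word.
Theorem~\ref{thm:moore} gives the following at once.

\begin{corollary}
\label{corl:color}
\begin{enumerate}[label=(\arabic*)]
\item For $\AAA$ and $B$ as above and any colors $e_0,\dots,e_{k-1}$, there are
$a\in\AAA$ and $\beta\in B$ such that $\max a<\beta$ and $c(a(i),\beta)=e_i$ for all
$i<k$.
\item For every $\delta<\omega_1$, the set
$\set{c(\cdot,\beta)\rest\delta}{\delta\leq\beta<\omega_1}$ is countable.
\end{enumerate}
\end{corollary}

\subsection{The space $H$}

For a finite binary word $v$ and $x\in2^\N$, let $\ell(v,x)$ be the length of their
longest common prefix. This is a finite number, and it is locally constant in $x$.

\begin{definition}[The space $H$]
\label{def:H}
Let $H=\omega_1\times2^\N$, with fibers $L_\beta=\{\beta\}\times2^\N$. For
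$\alpha<\omega_1$, define $g_\alpha\colon H\to\N$ and $h_\alpha\colon H\to\Nb$ by
\[
g_\alpha(\beta,x)=\begin{cases}
g(\alpha,\beta),&\alpha<\beta;\\
0,&\alpha\geq\beta,
\end{cases}
\qquad
h_\alpha(\beta,x)=\begin{cases}
\ell(w(\alpha,\beta),x),&\alpha<\beta;\\
\infty,&\alpha=\beta;\\
0,&\alpha>\beta.
\end{cases}
\]
The topology of $H$ is generated by the subbase $\SSS_H$ consisting of the sets
\[
\set{(\beta,x)}{x(n)=0},\qquad \set{y}{g_\alpha(y)=n},\qquad
\set{y}{h_\alpha(y)\geq n}
\]
and their complements, for $n\in\N$ and $\alpha<\omega_1$.
\end{definition}

For $y=(\beta,x)$, a finite set $a\subseteq\omega_1$ and $n\in\N$, let $V(y,a,n)$ be
the set of points $y'=(\beta',x')$ such that $x'\rest n=x\rest n$ and
\[
g_\alpha(y')=g_\alpha(y),\qquad
\min(h_\alpha(y'),n)=\min(h_\alpha(y),n)\qquad\text{for all }\alpha\in a.
\]
These sets form a base of clopen neighborhoods of $y$.

\begin{lemma}
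\label{lemma:H:basic}
$H$ is a zero-dimensional Hausdorff space, and $x\mapsto(\beta,x)$ is a
homeomorphism from $2^\N$ onto $L_\beta$ for each $\beta$.
\end{lemma}
\begin{proof}
The members of $\SSS_H$ are clopen. Those of the first kind separate the points of
each fiber. Different fibers are separated because $h_\beta$ is infinite on
$L_\beta$ and finite elsewhere. Finally, each $g_\alpha$ and each $h_\alpha$ is
locally constant as a function of $x$ on a fixed fiber. Hence the traces of the
members of $\SSS_H$ on that fiber generate the usual topology of $2^\N$.
\end{proof}

The next proof follows the pattern of Moore's proof that his L space is
hereditarily Lindel\"of.

\begin{proposition}
\label{prop:H:hL}
$H$ is hereditarily Lindel\"of.
\end{proposition}
\begin{proof}
Otherwise, some family of open sets has no countable subfamily with the same
union. By recursion we then find points $y_\xi=(\beta_\xi,x_\xi)$ and neighborhoods
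$V_\xi=V(y_\xi,a_\xi,n_\xi)$, for $\xi<\omega_1$, such that
\begin{equation}
\label{eq:sep}
y_\eta\notin V_\xi\quad\text{whenever }\xi<\eta.
\end{equation}
Each fiber is second-countable, so by~(\ref{eq:sep}) it contains only countably many
of the points $y_\xi$. Passing to a subsequence, we may assume that the ordinals
$\beta_\xi$ are strictly increasing. Shrinking $V_\xi$, we may also assume that
$\beta_\xi\in a_\xi$.

By the $\Delta$-system lemma and the pigeonhole principle, we can thin the sequence
out once more, so that:
\begin{itemize}
\item $n_\xi=n$ and $x_\xi\rest n=v$ do not depend on $\xi$;
\item $a_\xi=r\cup b_\xi$, where the sets $b_\xi$ are pairwise disjoint, are disjoint
from $r$, have the same size $k$, and satisfy $\beta_\xi\in b_\xi$;
\item for each $\alpha\in r$, the numbers $g_\alpha(y_\xi)$ and
$\min(h_\alpha(y_\xi),n)$ do not depend on $\xi$;
\item for each $i<k$, the numbers $j_i=g_{b_\xi(i)}(y_\xi)$ and
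$m_i=\min(h_{b_\xi(i)}(y_\xi),n)$ do not depend on $\xi$.
\end{itemize}
Apply Corollary~\ref{corl:color}(1) to the sets $b_\xi$, the ordinals $\beta_\xi$ and
the colors $e_i=(j_i,v\rest m_i)$. We obtain $\xi$ and $\eta$ such that
$\max b_\xi<\beta_\eta$ and $c(b_\xi(i),\beta_\eta)=e_i$ for all $i<k$. Since
$\beta_\xi\in b_\xi$, we have $\beta_\xi<\beta_\eta$, and so $\xi<\eta$.

We claim that $y_\eta\in V_\xi$. The condition on $x_\eta\rest n$ and the conditions
for $\alpha\in r$ hold by the choice of the subsequence. For $\alpha=b_\xi(i)$, we
have $g_\alpha(y_\eta)=j_i$. Moreover $h_\alpha(y_\eta)=\ell(v\rest m_i,x_\eta)=m_i$,
because $v$ is a prefix of $x_\eta$. This proves the claim, which
contradicts~(\ref{eq:sep}).
\end{proof}

\begin{lemma}
\label{lemma:H:tame}
The subbase $\SSS_H$ is tame.
\end{lemma}
\begin{proof}
Let $\SSS_0\subseteq\SSS_H$ be countable, and let $\delta<\omega_1$ exceed all indices
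$\alpha$ that occur in its members. By Corollary~\ref{corl:color}(2), there is a
countable set $R\subseteq\omega_1\diff\delta$ such that, for every $\beta\geq\delta$,
some $\beta'\in R$ satisfies $c(\cdot,\beta')\rest\delta=c(\cdot,\beta)\rest\delta$.
For such $\beta$ and $\beta'$, the points $(\beta,x)$ and $(\beta',x)$ are
$\SSS_0$-twins. Hence every point has a twin in the $\sigma$-compact set
$\bigcup_{\beta\in\delta\cup R}L_\beta$.
\end{proof}

\subsection{The compact subsets of $H$}

The following lemma takes the place of the countability of the compact subsets of
$\Rl$. It is the reason for including the maps $g_\alpha$.

\begin{lemma}
\label{lemma:H:compact}
Every compact subset $Q$ of $H$ meets only countably many fibers.
\end{lemma}
\begin{proof}
Suppose that $B=\set{\beta}{Q\cap L_\beta\neq\emptyset}$ is uncountable. Each
$g_\alpha$ is continuous from $H$ to the discrete space $\N$, so it is bounded on
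$Q$. Hence there are $N\in\N$ and an uncountable set $A\subseteq\omega_1$ such that
$g_\alpha\leq N$ on $Q$ for all $\alpha\in A$. Corollary~\ref{corl:color}(1), with
$k=1$, gives $\alpha\in A$ and $\beta\in B$ such that $\alpha<\beta$ and
$c(\alpha,\beta)=(N+1,\langle\rangle)$. Then $g_\alpha$ equals $N+1$ on $L_\beta$, and
$L_\beta$ meets $Q$. This is a contradiction.
\end{proof}

\subsection{A Hurewicz space that fails $\SKO$}

Let $\lambda$ be Lebesgue measure on $2^\N$, that is, the fair coin-tossing
measure. For an open set $U\subseteq H$, put
$\lambda_\beta(U)=\lambda(\set{x}{(\beta,x)\in U})$.

\begin{theorem}
\label{thm:H}
The space $H$ is zero-dimensional, hereditarily Lindel\"of, projectively
$\sigma$-compact and Hurewicz, but it does not satisfy $\SKO$.
\end{theorem}
\begin{proof}
The positive assertions follow from Lemma~\ref{lemma:H:basic},
Proposition~\ref{prop:H:hL}, and Lemmas~\ref{lemma:H:tame} and~\ref{lemma:tame}. By
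Lemma~\ref{lemma:thin}, it remains to show that the fibers form a thin partition.
Property (T1) is Lemma~\ref{lemma:H:compact}.

For (T2), let $W(\alpha,n)=\set{y}{h_\alpha(y)\geq n+2}$. This is an open set that
includes $L_\alpha$. If $\beta\neq\alpha$, its trace on $L_\beta$ is either empty or
obtained by fixing the first $n+2$ digits of $x$. Therefore
\begin{equation}
\label{eq:small}
\lambda_\beta(W(\alpha,n))\leq2^{-n-2}\qquad\text{for all }\beta\neq\alpha.
\end{equation}
If $\beta$ differs from every term of a sequence $(\alpha_n)_{n\in\N}$, then
\[
\lambda_\beta\Bigl(\bigcup_{n\in\N}W(\alpha_n,n)\Bigr)
\leq\sum_{n\in\N}2^{-n-2}=\frac12<\lambda_\beta(H).
\]
So that union does not include $L_\beta$.
\end{proof}

Since zero-dimensional Hausdorff spaces are regular and Hurewicz spaces are Menger,
this answers the question of Aurichi and Dias and proves their conjecture.

\begin{corollary}
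\label{corl:main}
There is, in ZFC, a regular Menger space that does not satisfy $\SKO$.
\end{corollary}

\begin{remark}
\label{rem:phi}
For $U$ open in $H$, let $\varphi(U)$ be the infimum of the numbers $r$ such that
$\lambda_\beta(U)\leq r$ for all but countably many $\beta$. Then $\varphi$ is
countably subadditive and $\varphi(H)=1$. By Lemma~\ref{lemma:H:compact}
and~(\ref{eq:small}), every compact set has open neighborhoods on which $\varphi$ is
arbitrarily small. Thus $\varphi$ does for $H$ what Lebesgue measure does for $\Rl$
in~\cite{GJ21}.
\end{remark}

\section{First-countable Menger spaces need not satisfy $\SKO$}
\label{sec:fc}

We now build a second counterexample, whose neighborhood structure is simpler and
whose finite powers are well behaved. We again use Lemmas~\ref{lemma:tame}
and~\ref{lemma:thin}. The only other ingredient is the classical construction of an
Aronszajn tree.

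\subsection{An Aronszajn tree as a space}

By \cite[Theorem~II.5.9]{Kun80} and its proof, there is a set $T$ of
\emph{injective} maps $s\colon\alpha\to\N$, with $\alpha<\omega_1$, such that $T$ is
closed under restriction to smaller ordinals, and each level
$T_\alpha=\set{s\in T}{\mathrm{dom}\,s=\alpha}$ is nonempty and countable. We use the
following conventions throughout this section.
\begin{itemize}
\item $|s|$ is the domain of $s$, and is called its \emph{length}.
\item $u\sqsubseteq s$ means that $s$ extends $u$, and
$[u]=\set{s\in T}{u\sqsubseteq s}$.
\item A \emph{cone} is a set $[u]$ where $u\in T$ has successor length.
\item For a countable limit ordinal $\delta$, $\AAA_\delta$ is the Boolean algebra of
subsets of $T$ generated by the cones $[u]$ with $|u|<\delta$. It is countable.
\end{itemize}
We give $T$ the topology generated by the cones and their complements. This is the
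coarse wedge topology; see~\cite{Nyi97}.

\begin{lemma}
\label{lemma:T:basic}
$T$ is zero-dimensional and Hausdorff. Each $t\in T$ has a base of clopen
neighborhoods $T=N_0(t)\supseteq N_1(t)\supseteq\cdots$, each of which is a finite
intersection of sets of the following two kinds:
\begin{enumerate}[label=(\alph*)]
\item cones $[u]$ with $u\sqsubseteq t$;
\item complements of cones $[u]$ with $t\sqsubseteq u$ and $|u|=|t|+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $t\not\sqsubseteq s$, then $t\rest(\xi+1)\not\sqsubseteq s$ for some $\xi<|t|$. So
the cones separate points.

There are countably many sets of kinds (a) and (b), and all contain $t$. It suffices
to show that every subbasic neighborhood of $t$ includes one of them. This is clear
for a cone. Consider $T\diff[v]$, where $[v]$ is a cone and $v\not\sqsubseteq t$. If
$v$ extends $t$, then $T\diff[v]$ includes $T\diff[v\rest(|t|+1)]$. Otherwise
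$v(\xi)\neq t(\xi)$ for some $\xi$ in both domains, and $T\diff[v]$ includes
$[t\rest(\xi+1)]$.
\end{proof}

We fix such neighborhoods, and we put $D_k(t)=N_k(t)\diff N_{k+1}(t)$. The clopen sets
$D_k(t)$, $k\in\N$, are pairwise disjoint and their union is $T\diff\{t\}$. If $\delta$
is a limit ordinal and $|t|<\delta$, then all the sets $N_k(t)$ and $D_k(t)$ belong to
$\AAA_\delta$.

\begin{lemma}
\label{lemma:T:compact}
Every compact subset $Q$ of $T$ is countable.
\end{lemma}
\begin{proof}
Suppose not, and call $u\in T$ \emph{heavy} if $Q\cap[u]$ is uncountable. The empty
map is heavy, and restrictions of heavy nodes are heavy. Since the levels are
countable, a heavy node $u$ has a heavy extension of each length $\xi\geq|u|$. These
extensions cannot all be comparable, as their union would be an injection from
$\omega_1$ into $\N$. Cutting two incomparable ones just after their first
difference, we see that $u$ has two incomparable heavy extensions of successor
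length.

Iterating, we find heavy nodes $u_\sigma$ of successor length, one for each finite
binary word $\sigma$, such that $u_{\sigma0}$ and $u_{\sigma1}$ are incomparable
extensions of $u_\sigma$. Let $\delta<\omega_1$ bound their lengths. Cones are closed,
so by compactness there is a point $s_f\in Q\cap\bigcap_n[u_{f\rest n}]$ for each
$f\in2^\N$. The nodes $s_f\rest\min(\delta,|s_f|)$ are pairwise distinct. But only
countably many nodes have length at most $\delta$.
\end{proof}

\begin{proposition}
\label{prop:T:lindelof}
For every $m\geq1$ and every second-countable space $P$, the space $T^m\times P$ is
Lindel\"of.
\end{proposition}
\begin{proof}
Fix an open cover $\UU$ of $T^m\times P$ and a countable base of $P$. A
\emph{$\delta$-box} is a set $Z=V_1\times\cdots\times V_m\times G$, where each $V_i$ is
in $\AAA_\delta$ and $G$ is in that base. For each countable limit ordinal $\delta$,
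there are countably many $\delta$-boxes.

Let $Z$ be a $\delta$-box for some $\delta$, and let $I$ be a nonempty subset of
$\{1,\dots,m\}$. Let $R(Z,I)$ be the set of ordinals $\xi<\omega_1$ for which there are
nodes $t_i\in T_\xi$, $i\in I$, such that
\begin{equation}
\label{eq:punctured}
\set{(s_1,\dots,s_m,p)\in Z}{t_i\not\sqsubseteq s_i\text{ for all }i\in I}
\end{equation}
is included in a member of $\UU$. Replacing the nodes $t_i$ by their restrictions to a
lower level makes the set~(\ref{eq:punctured}) smaller. So $R(Z,I)$ is an initial
segment of $\omega_1$.

We first claim $(*)$: if $R(Z,I)=\omega_1$, then $Z$ is covered by $m+1$ members of
$\UU$. For each $\xi<\omega_1$, choose nodes $t_i^\xi$, $i\in I$, witnessing that
$\xi+1\in R(Z,I)$. The vector $(t_i^\xi(\xi))_{i\in I}$ has only countably many possible
values, so it is the same for $m+1$ distinct ordinals $\xi_0,\dots,\xi_m$. Let
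$(s_1,\dots,s_m,p)\in Z$. Since $s_i$ is injective, it extends at most one of
$t_i^{\xi_0},\dots,t_i^{\xi_m}$. As $|I|\leq m$, there is a $j\leq m$ such that
$t_i^{\xi_j}\not\sqsubseteq s_i$ for all $i\in I$. Hence the $m+1$ corresponding
sets~(\ref{eq:punctured}) cover $Z$, which proves $(*)$.

Next, choose countable limit ordinals $\delta_0<\delta_1<\cdots$ such that
$\delta_{n+1}\notin R(Z,I)$ whenever $Z$ is a $\delta_n$-box and
$R(Z,I)\neq\omega_1$. Let $\delta=\sup_n\delta_n$. Every $\delta$-box is a
$\delta_n$-box for some $n$. So, for every $\delta$-box $Z$ and every $I$,
\begin{equation}
\label{eq:reflect}
\delta\in R(Z,I)\quad\text{implies}\quad R(Z,I)=\omega_1.
\end{equation}
It now suffices to show that every point $(s_1,\dots,s_m,p)$ lies in a $\delta$-box that
is covered by finitely many members of $\UU$.

Let $I=\set{i}{|s_i|\geq\delta}$. Put $t_i=s_i\rest\delta$ for $i\in I$, and $t_i=s_i$
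otherwise. There are $U\in\UU$, $k\in\N$ and a basic open neighborhood $G$ of $p$ such
that
\[
N_k(t_1)\times\cdots\times N_k(t_m)\times G\subseteq U.
\]
For $i\notin I$, let $V_i=N_k(t_i)$. For $i\in I$, Lemma~\ref{lemma:T:basic} provides a
node $u_i\sqsubseteq t_i$ of successor length such that
$[u_i]\diff[t_i]\subseteq N_k(t_i)$; let $V_i=[u_i]$. Here $|u_i|<\delta$, because
$\delta$ is a limit ordinal. In both cases $s_i\in V_i\in\AAA_\delta$. So
$Z=V_1\times\cdots\times V_m\times G$ is a $\delta$-box that contains our point.

If $I$ is empty, then $Z\subseteq U$. Otherwise the nodes $t_i$, $i\in I$, witness that
$\delta\in R(Z,I)$, and we conclude by~(\ref{eq:reflect}) and $(*)$.
\end{proof}

\subsection{The space $F$}

Let $K$ be the compact metrizable space $\Nb^{\,\N}$. For $n,k\in\N$, the set
$K_{n,k}=\set{x\in K}{x(n)=k}$ is clopen. These sets and their complements generate
the topology of $K$.

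In the role of the sets of measure at most $2^{-n-2}$, we use the complements of the
sets $K_{n,k}$, $k\in\N$. If we choose one of them for each $n$, we never cover $K$.
Yet, for fixed $n$, every point of $K$ lies in all but at most one of them, and this
will keep our space Lindel\"of. Covers of this kind are familiar from the proof that
the Cantor space fails the property $\mathsf S_1(\Gamma,\mathcal O)$~\cite{JMSS96}.

\begin{definition}[The space $F$]
\label{def:F}
Let $F=T\times K$, with fibers $L_t=\{t\}\times K$. For $t\in T$ and $n\in\N$, let
\[
W(t,n)=F\diff\bigcup_{k\in\N}\bigl(D_k(t)\times K_{n,k}\bigr).
\]
The topology of $F$ is generated by the subbase $\SSS_F$ consisting of the sets
$[u]\times K$ with $[u]$ a cone, the sets $T\times K_{n,k}$, the sets $W(t,n)$, and the
complements of all of these.
\end{definition}

This topology refines the product topology. Note that $L_t\subseteq W(t,n)$, since $t$
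lies in none of the sets $D_k(t)$.

\begin{lemma}
\label{lemma:F:basic}
$F$ is a first-countable zero-dimensional Hausdorff space, and $x\mapsto(s,x)$ is a
homeomorphism from $K$ onto $L_s$ for each $s\in T$.
\end{lemma}
\begin{proof}
The members of $\SSS_F$ are clopen, and they separate points. Let $s\neq t$, and let
$k$ be such that $s\in D_k(t)$. Then
\[
W(t,n)\cap(D_k(t)\times K)=D_k(t)\times(K\diff K_{n,k}).
\]
So, whichever of $W(t,n)$ and its complement contains $(s,x)$ is a neighborhood of
$(s,x)$ in the product topology. It follows that the neighborhood filter of $(s,x)$ in
$F$ is generated by its product neighborhoods and the sets $W(s,n)$, $n\in\N$. The
product topology is first-countable and each $W(s,n)$ includes $L_s$, so the remaining
assertions follow.
\end{proof}

\begin{lemma}
\label{lemma:F:lindelof}
Every finite power of $F$ is Lindel\"of.
\end{lemma}
\begin{proof}
Let $P$ be the set $K$ with the product of the \emph{discrete} topologies on the
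factors $\N\cup\{\infty\}$. Then $P$ is second-countable. We check that the identity
map from the topological product $T\times P$ to $F$ is continuous. The sets
$[u]\times K$ and $T\times K_{n,k}$ are clopen in $T\times P$. For fixed $n$, the space
$T\times P$ is partitioned into the open sets $T\times K_{n,k}$, $k\in\N$, and the open
set $T\times\set{x}{x(n)=\infty}$. The set $W(t,n)$ includes the latter, and its trace
on $T\times K_{n,k}$ is $(T\diff D_k(t))\times K_{n,k}$. So $W(t,n)$ is clopen in
$T\times P$ as well.

Hence $F^m$ is a continuous image of $T^m\times P^m$, which is Lindel\"of by
Proposition~\ref{prop:T:lindelof}.
\end{proof}

\begin{lemma}
\label{lemma:F:tame}
The subbase $\SSS_F$ is tame.
\end{lemma}
\begin{proof}
Let $\SSS_0\subseteq\SSS_F$ be countable. Choose a countable limit ordinal $\delta$
above the lengths of all nodes $u$ and $t$ that occur in its members. If
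$|s|\geq\delta$, then $s$ and $s\rest\delta$ lie in the same members of $\AAA_\delta$.
These include the relevant sets $[u]$ and $D_k(t)$, so $(s,x)$ and $(s\rest\delta,x)$
are $\SSS_0$-twins. Hence every point has a twin in the $\sigma$-compact set
$\bigcup_{|s|\leq\delta}L_s$.
\end{proof}

\begin{theorem}
\label{thm:F}
The space $F$ is zero-dimensional and first-countable, and all its finite powers are
projectively $\sigma$-compact and Hurewicz. It does not satisfy $\SKO$.
\end{theorem}
\begin{proof}
The first sentence follows from Lemmas~\ref{lemma:F:basic}, \ref{lemma:F:lindelof},
\ref{lemma:F:tame} and~\ref{lemma:tame}. For the second, we verify that the fibers
form a thin partition and apply Lemma~\ref{lemma:thin}. The set $T$ is uncountable.
The projection from $F$ to $T$ is continuous, so (T1) follows from
Lemma~\ref{lemma:T:compact}.

For (T2), let $(t_n)_{n\in\N}$ be a sequence in $T$, and let $s$ differ from all its
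terms. Let $x(n)$ be the unique $k\in\N$ such that $s\in D_k(t_n)$. Then
$(s,x)\in D_{x(n)}(t_n)\times K_{n,x(n)}$ for every $n$. So the point $(s,x)$ of $L_s$
lies in none of the sets $W(t_n,n)$.
\end{proof}

\subsection{Games and groups}
\label{sec:more}

In round $n$ of the \emph{compact-open game} on $Y$, One plays a compact set $Q_n$ and
Two plays an open set $U_n\supseteq Q_n$. One wins if the sets $U_n$ cover $Y$. In round
$n$ of the \emph{Menger game}, One plays an open cover and Two plays a finite subfamily
of it. Two wins if these subfamilies together cover $Y$. Aurichi and Dias~\cite{AD14}
showed that, consistently, the two games are not dual on regular spaces. Both $H$ and
$F$ witness this in ZFC.

\begin{corollary}
\label{corl:games}
On each of $H$ and $F$, Two has a winning strategy in the compact-open game that
depends only on the round number and on One's last move. However, One has no winning
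strategy in the Menger game.
\end{corollary}
\begin{proof}
Let $(\UU_n)_{n\in\N}$ be $k$-covers witnessing the failure of $\SKO$. Two wins by
answering $Q_n$ with a member of $\UU_n$ that includes it. The second assertion follows
from Hurewicz's theorem that One has no winning strategy in the Menger game on a Menger
space~\cite{Hur26}; see also~\cite{Sch96}.
\end{proof}

\begin{corollary}
\label{corl:group}
There is a Hausdorff topological group that is Hurewicz and does not satisfy $\SKO$.
\end{corollary}
\begin{proof}
Let $G$ be the free topological group over the completely regular space $F$. It is
Hausdorff and contains $F$ as a closed subspace~\cite[Section~7.1]{AT08}. It is a
countable union of continuous images of finite powers of $F$. The Hurewicz property is
preserved by continuous images and countable unions, so $G$ is Hurewicz by
Theorem~\ref{thm:F}. Property $\SKO$ passes to closed subspaces, as one sees by adding
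the complement of the subspace to every member of a $k$-cover. Hence $G$ fails it.
\end{proof}

\section{Concluding Remarks}

Theorems~\ref{thm:H} and~\ref{thm:F} settle \cite[Problem~3.14]{AD14}. They also show
that $\SKO$ is not recovered by strengthening the Menger property to the Hurewicz
property and projective $\sigma$-compactness, even for hereditarily Lindel\"of spaces
or for first-countable spaces. In particular, unlike the Menger and Hurewicz
properties, $\SKO$ cannot be tested on the separable metrizable images of a Lindel\"of
Tychonoff space.

Our method does not produce a set of reals, because a projectively $\sigma$-compact
separable metrizable space is $\sigma$-compact. We make no claim about the existence
of a metrizable counterexample in ZFC.

Two features of the Sorgenfrey line are also lost. The compact subsets of $H$ meet
countably many fibers but need not be countable, and the function $\varphi$ of
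Remark~\ref{rem:phi} is only shown to be subadditive. It would be interesting to know
whether ZFC provides a regular Menger space that carries a $\tau$-smooth Borel
probability measure vanishing on all compact sets.

\end{document}
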